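\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{mathpazo}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}

\begin{document}

\title{Common Belief in Social Networks: \\
A Short Proof of an Irrelevance Result}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Good news is given to a few seeds and travels through a social network whose
links sometimes fail. Awaya and Krishna (2024) proved that the event in which
the news is common $p$-believed, and the probability of that event, are the
same for all acyclic networks. We give a short, self-contained proof that
compares every agent with a seed and then examines a \emph{single link}. No
beliefs are computed along paths, and the tree structure is needed only to
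count the links.
\end{abstract}

\section{Introduction}

A government that wants households to switch to a new payment system may tell
a few of them that it works and leave the rest to word of mouth. A household
will switch only if it expects the others to do so. What matters, then, is
whether the news becomes approximately common knowledge, and one would expect
this to depend on who talks to whom. Awaya and Krishna (2024) showed that when
the network has no cycles and each of its components has one seed, it does
not. A line does exactly as well as a star.

In this paper we give a simpler proof of their theorem. The original proof
works out how each of three posterior beliefs varies with an agent's distance
from the source of the news. These calculations can all be avoided. It is
enough to know that nobody is more likely to hear the news than a seed, and
that if one agent has heard it while the next has not, the link between them
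has failed.

An example shows how the two facts are used.

\subsection{Example}

There are three agents. The payment system works with probability $0.5$, and
only then is a message sent. Each link fails with probability $0.1$. We
deliberately leave open whether the message travels down a line, fans out from
one agent, or is sent to each agent separately.

A seed is informed with probability $0.45$, so every agent is uninformed with
probability at least $0.55$. This has three consequences.

First, an uninformed agent assigns probability at most $0.5/0.55$ to the
system not working, and so \emph{at least} $1/11$ to its working. Confidence
at level $1/11$ is therefore always shared by everyone.

Second, the chance that a message is lost on a given link is at most $0.05$.
An uninformed agent thus assigns probability \emph{at most} $0.05/0.55=1/11$
to any event in which her source has the good news. We will see that, as a
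result, common belief above the level $1/11$ requires everyone to be informed.

Third, everyone is informed with probability $0.5\times 0.9^{3}$. An informed
agent assigns this event probability at least $0.5\times 0.9^{3}/0.45=0.81$,
and a seed assigns it exactly $0.81$.

The numbers $1/11$ and $0.81$ are the two thresholds for common belief, and we
have found them without knowing the network.

\subsection{Related literature}

The model, Theorem \ref{T: main} and the explicit formula in it are due to
Awaya and Krishna (2024). Theirs is the only earlier proof known to
us.\footnote{Comparisons and numbering refer to the February 2024 version. A
revision dated June 2024 has circulated as working paper UTMD-110; we have not
examined its proofs.} It treats small and large loss probabilities separately,
in five cases altogether (their Propositions 3.1 and 3.2), and draws on five
lemmas. Three of these show that a posterior is monotone along a path (Lemmas
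A.1--A.3). The other two find the chance that everyone is informed, by
induction on the size of the forest (Lemmas A.4 and A.5). Below, the single
bound (\ref{seed}) takes the place of the first three lemmas, a count of links
takes the place of the last two, and all loss probabilities are treated
together.

We keep from their proof the two thresholds, the use of a fixed point, and the
test of whether ``everyone is informed'' sustains itself. They also propagate
disbelief down each path, an infection argument in the tradition of Rubinstein
(1989) and Morris, Rob and Shin (1995). Our Step 2 is a static form of that
argument. It looks only at a link where the infection would have to stop, and
it needs neither the position of that link nor the uniqueness of paths. For
this reason it survives cycles and correlated losses, where the formulas for
beliefs along a path no longer hold.

The description of common belief by evident events is due to Monderer and
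Samet (1989); we prove the little that we need. Drawing all link failures in
advance is a standard device from percolation, used for social networks by
Kempe, Kleinberg and Tardos (2003).

\subparagraph{Organization of the Paper}

Section \ref{S: Model} gives the definitions and Section \ref{S: Main}
contains the entire proof. Section \ref{S: Other}, which is not needed for the
theorem, records what the same proof yields for other networks.

\section{Model\label{S: Model}}

Nature draws $\theta \in \{g,b\}$, choosing $g$ with probability
$\rho \in (0,1)$. Agents $1,\ldots ,I$ are the nodes of a forest, and one
agent in each component is designated its \emph{seed}. Add a planner, node
$0$, join him to every seed, and direct all links away from him. The result is
the \emph{information tree} $\mathcal{T}$. Exactly one link enters each agent,
so $\mathcal{T}$ has $I$ links.

If $\theta =b$, nothing is sent. If $\theta =g$, the planner sends a message
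along each of his links, and any agent who receives it relays it along each of
her outgoing links. Transmissions are lost independently, each with
probability $\varepsilon \in (0,1)$.

Since no link is used twice, we may settle its fate beforehand. Let every link
\emph{fail} with probability $\varepsilon $ and \emph{work} otherwise,
independently of $\theta $ and of the other links. Then agent $i$ is informed
if and only if $\theta =g$ and a path of working links leads from $0$ to $i$.
She observes only whether she is informed ($x_{i}=y$) or not ($x_{i}=n$).

\paragraph{Notation}

The state space $\Omega $ consists of $(b,n,\ldots ,n)$ and all $(g,x)$ with
$x\in \{y,n\}^{I}$.\footnote{Awaya and Krishna write
$\Omega =\{g,b\}\times \{y,n\}^{I}$ but disregard the states in which
$\theta =b$ and someone is informed. Restoring these changes nothing. They
have probability zero, and membership in $B^{p}(E)$ depends only on $x$, so
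Theorem \ref{T: main} holds as stated with $Y^{\ast }=\cap _{i}Y_{i}$.} It is
the same for all trees, while the distribution
$\mathbb{P}=\mathbb{P}_{\mathcal{T}}$ on it varies. Let $G$ be the event
$\theta =g$, let $Y_{i}\subseteq G$ be the event $x_{i}=y$, and let $N_{i}$ be
the complement of $Y_{i}$. Both $Y_{i}$ and $N_{i}$ have positive probability.
For the planner, put $Y_{0}=G$. The event $Y^{\ast }=\cap _{i}Y_{i}$ contains
just one state, $(g,y,\ldots ,y)$.

\paragraph{Common beliefs}

Fix $p\in [0,1]$. For an event $E$, let $B_{i}^{p}(E)$ be the union of those
$H\in \{Y_{i},N_{i}\}$ for which $\mathbb{P}[E\mid H]\geq p$, and let
$B^{p}(E)=\cap _{i=1}^{I}B_{i}^{p}(E)$. The operator $B^{p}$ is monotone with
respect to inclusion. Writing $B^{p,\ell }$ for its $\ell $-th iterate, the
event that $E$ is \emph{common $p$-believed} is
\[
C^{p}(E)=C_{\mathcal{T}}^{p}(E)=\cap _{\ell \geq 1}B^{p,\ell }(E).
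\]
An event $E$ is \emph{$p$-evident} if $E\subseteq B^{p}(E)$.

\section{Irrelevance of structure\label{S: Main}}

Define
\[
\alpha =\frac{\rho \varepsilon }{1-\rho +\rho \varepsilon }
\qquad \text{and}\qquad
\beta =(1-\varepsilon )^{I-1}.
\]

\begin{theorem}[Awaya and Krishna, 2024]
\label{T: main}For every $p$, neither $C_{\mathcal{T}}^{p}(G)$ nor
$\mathbb{P}_{\mathcal{T}}[C_{\mathcal{T}}^{p}(G)]$ varies with $\mathcal{T}$.
Specifically,
\begin{equation}
C_{\mathcal{T}}^{p}(G)=\left\{
\begin{array}{ll}
\Omega & \text{if }p\leq \alpha \\
Y^{\ast } & \text{if }\alpha <p\leq \beta \\
\varnothing & \text{if }p>\max \{\alpha ,\beta \}
\end{array}
\right.  \label{formula}
\end{equation}
and these events have probabilities $1$, $\rho (1-\varepsilon )^{I}$ and $0$.
\end{theorem}

\subsection{Proof of Theorem \protect\ref{T: main}}

For an agent to be informed, it is necessary that $\theta =g$ and that the
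planner's link to her seed works. For a seed, this is also sufficient. So for
every agent $i$,
\begin{equation}
\mathbb{P}[Y_{i}]\leq \rho (1-\varepsilon ),\quad \text{that is,}\quad
\mathbb{P}[N_{i}]\geq 1-\rho +\rho \varepsilon ,  \label{seed}
\end{equation}
with equality if $i$ is a seed.

\subparagraph{Case 1: $p\leq \alpha $.}

For every agent, $\mathbb{P}[G\mid Y_{i}]=1$ and, by (\ref{seed}),
\begin{equation}
\mathbb{P}[G\mid N_{i}]=1-\frac{1-\rho }{\mathbb{P}[N_{i}]}\geq \alpha .
\label{low}
\end{equation}
Hence $B^{p}(G)=\Omega =B^{p}(\Omega )$, and so $C^{p}(G)=\Omega $.

\subparagraph{Case 2: $p>\alpha $.}

There are three steps.\medskip

\emph{Step 1: $C^{p}(G)$ is the largest $p$-evident subset of $G$.}

For a seed $s$, (\ref{low}) is an equality, so
$B^{p}(G)\subseteq Y_{s}\subseteq G$. By monotonicity the sets
$B^{p,\ell }(G)$ decrease. Since $\Omega $ is finite, they eventually equal
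$C^{p}(G)$, which is therefore a $p$-evident subset of $G$. Any $p$-evident
$E\subseteq G$ satisfies $E\subseteq B^{p,\ell }(E)\subseteq B^{p,\ell }(G)$
for all $\ell $, and so lies in $C^{p}(G)$.\medskip

\emph{Step 2: Every $p$-evident $E\subseteq G$ is contained in $Y^{\ast }$.}

If not, the set of nodes $S=\{k:E\subseteq Y_{k}\}$ contains the planner but
omits some agent. Hence there is a link $j\rightarrow i$ with $j\in S$ and
$i\notin S$. For $Y_{j}\cap N_{i}$ to occur, $\theta $ must be $g$ and this
link must fail. So by (\ref{seed}),
\[
\mathbb{P}[E\mid N_{i}]\leq
\frac{\mathbb{P}[Y_{j}\cap N_{i}]}{\mathbb{P}[N_{i}]}\leq
\frac{\rho \varepsilon }{1-\rho +\rho \varepsilon }=\alpha <p.
\]
But then $E\subseteq B_{i}^{p}(E)\subseteq Y_{i}$, contradicting
$i\notin S$.\medskip

\emph{Step 3: $Y^{\ast }$ is $p$-evident if and only if $p\leq \beta $.}

By definition, $Y^{\ast }$ is $p$-evident exactly when $p$ is at most
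\begin{equation}
\min_{1\leq i\leq I}\mathbb{P}[Y^{\ast }\mid Y_{i}]
=\min_{1\leq i\leq I}\frac{\mathbb{P}[Y^{\ast }]}{\mathbb{P}[Y_{i}]}
=\frac{\mathbb{P}[Y^{\ast }]}{\rho (1-\varepsilon )},  \label{high}
\end{equation}
where the last equality is (\ref{seed}). In a tree, everyone is informed if
and only if $\theta =g$ and all $I$ links work. Thus
$\mathbb{P}[Y^{\ast }]=\rho (1-\varepsilon )^{I}$, and (\ref{high}) equals
$\beta $.\medskip

Since $Y^{\ast }$ is a single state, the three steps give
$C^{p}(G)=Y^{\ast }$ if $p\leq \beta $ and $C^{p}(G)=\varnothing $ otherwise.
The probability of $Y^{\ast }$ was found in Step 3. $\blacksquare $

\section{Other networks\label{S: Other}}

Until the links were counted in Step 3, the proof used very little about
$\mathcal{T}$. Consider any directed graph on $\{0,1,\ldots ,I\}$ with no
links into $0$, and call the agents who receive a link from $0$ seeds. Say
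that the graph is \emph{singly seeded} if every agent can be reached from
exactly one seed, where a seed counts as reachable from herself. Cycles are
allowed.

Suppose that each link fails with probability $\varepsilon $ and that the set
of failed links is independent of $\theta $. Failures may be correlated with
one another in any way, provided $\mathbb{P}[Y^{\ast }]>0$. As before, an
agent is informed if and only if $\theta =g$ and a working path leads to her
from $0$, and she observes only whether she is informed.

\begin{proposition}
\label{P: general}In any singly seeded network, $C^{p}(G)$ is given by
(\ref{formula}) with $\beta $ replaced by
$\beta ^{\prime }=\mathbb{P}[Y^{\ast }]/(\rho (1-\varepsilon ))$.
\end{proposition}

\begin{proof}
Every path from $0$ to an agent begins with the link to her unique seed, so
(\ref{seed}) holds, with equality for seeds. Every agent can be reached from
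$0$, so the link $j\rightarrow i$ in Step 2 exists, and $Y_{j}\cap N_{i}$
still requires that $\theta =g$ and that this link fails. The proof of Theorem
\ref{T: main} therefore applies unchanged through (\ref{high}), whose value is
$\beta ^{\prime }$.
\end{proof}

\bigskip

For instance, take the links $0\rightarrow 1$, $1\rightarrow 2$,
$1\rightarrow 4$, $2\rightarrow 3$ and $4\rightarrow 3$, with independent
failures. In state $g$, everyone is informed exactly when the first three
links and at least one of the last two work. So
\[
\beta ^{\prime }=(1-\varepsilon )^{2}(1-\varepsilon ^{2})
>(1-\varepsilon )^{3},
\]
and the cycle has a higher threshold than any tree with four agents. Awaya and
Krishna (2024, Section 5.1) use this same network to show that a cycle can
\emph{hurt} coordination. In their example agent $3$ also sees which of her
neighbors reached her. Proposition \ref{P: general} shows that without this
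extra information the cycle does not reduce common belief.

\section{Conclusion}

The irrelevance result has two separate causes. When each agent is served by
one seed and learns only whether the news arrived, a network can affect common
belief through just one number, the probability that it informs everybody.
That number is the same for all information trees because they all have the
same number of links.

\begin{thebibliography}{9}
\bibitem{AK} Awaya, Y. and V. Krishna (2024): ``Spreading Information via
Social Networks: An Irrelevance Result,'' arXiv:2402.05276, February 2024.
Revision of June 2024: University of Tokyo working paper UTMD-110.

\bibitem{KKT} Kempe, D., J. Kleinberg and \'{E}. Tardos (2003): ``Maximizing
the Spread of Influence through a Social Network,'' in \emph{Proceedings of
the Ninth ACM SIGKDD International Conference on Knowledge Discovery and Data
Mining}, 137--146.

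\bibitem{MS} Monderer, D. and D. Samet (1989): ``Approximating Common
Knowledge with Common Beliefs,'' \emph{Games and Economic Behavior}, 1,
170--190.

\bibitem{MRS} Morris, S., R. Rob and H. S. Shin (1995): ``$p$-Dominance and
Belief Potential,'' \emph{Econometrica}, 63, 145--157.

\bibitem{R} Rubinstein, A. (1989): ``The Electronic Mail Game: Strategic
Behavior under `Almost Common Knowledge','' \emph{American Economic Review},
79, 385--391.
\end{thebibliography}

\end{document}
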